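\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sq}{Sq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Pullbacks from the simplex and orientable facial submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi, Jang, and Yoon that characterizes pullbacks from the simplex among small covers by their integral cohomology, their first Steenrod square, and their Betti numbers.
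It rests on one observation: the $q$th integral cohomology group of a small cover is torsion-free exactly when all of its $q$-dimensional facial submanifolds are orientable.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{small cover}, in the sense of Davis and Januszkiewicz~\cite{DJ}, is a closed manifold assembled from $2^n$ copies of a simple convex $n$-polytope.
The real locus of a smooth projective toric variety is the model example.

To fix notation, let $P$ be such a polytope, with $n\ge1$, and let $\cF(P)=\{F_1,\dots,F_m\}$ be its set of facets.
A map $\lambda\colon\cF(P)\to\Z_2^n$ is \emph{characteristic} if it sends the $n$ facets at each vertex to a basis.
Write $G_F$ for the span of the vectors $\lambda(F_i)$ with $F_i$ containing a given face $F$.
The associated small cover is
\[
    M=(\Z_2^n\times P)/\sim,
\]
where $(g,p)\sim(g',p)$ if $p$ lies in the relative interior of $F$ and $g-g'\in G_F$.
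If $\pi\colon M\to P$ is the projection, then $M_F=\pi^{-1}(F)$ is called the \emph{facial submanifold} over $F$.

The cohomology of $M$ is known with mod~$2$ coefficients from~\cite{DJ}, with rational coefficients from~\cite{ST,CP}, and, additively, with integer coefficients from~\cite{CC}.
One calls $M$ a \emph{pullback from the linear model} if the image of $\lambda$ is a basis.
Such small covers have torsion-free integral cohomology~\cite{DJ}.
Cai, Choi, and Park~\cite{CCP} proved the converse, and showed that the vanishing of $\Sq^1$ on $H^1(M;\Z_2)$ is a third equivalent condition.

Choi, Jang, and Yoon~\cite{CJY} considered a larger class.
Given a basis $e_1,\dots,e_n$ of $\Z_2^n$, put $e_0=e_1+\cdots+e_n$.
Labeling the facets of the simplex $\Delta^n$ by $e_0,\dots,e_n$ defines the characteristic map $\lambda_\Delta$ of $\RP^n$.
They call $M$ a \emph{pullback from the simplex} if, for some basis, $\lambda=\lambda_\Delta\circ c$ for a map $c\colon\cF(P)\to\cF(\Delta^n)$ that is simplicial and nondegenerate on the dual complexes.
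The requirement on $c$ is automatic, because facets with a common point have linearly independent labels.
So the definition amounts to
\begin{equation}\label{eq:pullback}
    \im\lambda\subseteq\{e_0,e_1,\dots,e_n\}\quad\text{for some basis }e_1,\dots,e_n.
\end{equation}
Their main theorem reads as follows, with $b^q$ and $b^q_{\Z_2}$ denoting the rational and mod~$2$ Betti numbers of $M$.

\begin{theorem}[{\cite[Theorem~1.1]{CJY}}]\label{thm:main}
    For a small cover $M$, the following conditions are equivalent.
    \begin{enumerate}
        \item\label{m1} $M$ is a pullback from the simplex;
        \item\label{m2} $H^q(M;\Z)$ is torsion-free for every odd $q$;
        \item\label{m3} $H^3(M;\Z)$ is torsion-free;
        \item\label{m4} $\Sq^1$ is zero on $H^{2k}(M;\Z_2)$ for every $k\ge0$;
        \item\label{m5} $\Sq^1$ is zero on $H^2(M;\Z_2)$;
        \item\label{m6} $b^{2k}-b^{2k-1}=b^{2k}_{\Z_2}-b^{2k-1}_{\Z_2}$ for every $k\ge1$; and
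        \item\label{m7} $b^2-b^1=b^2_{\Z_2}-b^1_{\Z_2}$.
    \end{enumerate}
\end{theorem}

The hardest implication in~\cite{CJY} is \eqref{m1}$\Rightarrow$\eqref{m2}.
It is deduced there from the integral cohomology formula of Cai and Choi~\cite{CC}, together with an analysis of the critical simplices of certain full subcomplexes.
Summands of order two are invisible to that analysis, and are excluded separately by computing Steenrod squares in the ring $H^*(M;\Z_2)$.

In this paper, we prove Theorem~\ref{thm:main} without the Cai--Choi formula and without the ring structure, treating all torsion at once.
The cohomological conditions turn out to be statements about orientability, one degree at a time.

\begin{theorem}\label{thm:degree}
    For a small cover $M$ and an integer $q\ge1$, the following conditions are equivalent.
    \begin{enumerate}
        \item[(a)] Every $q$-dimensional facial submanifold of $M$ is orientable;
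        \item[(b)] $H^q(M;\Z)$ is torsion-free;
        \item[(c)] $H^q(M;\Z)$ has no element of order two; and
        \item[(d)] $\Sq^1$ is zero on $H^{q-1}(M;\Z_2)$.
    \end{enumerate}
\end{theorem}

In Section~\ref{sec:orient}, we check by linear algebra that \eqref{eq:pullback} is equivalent to (a) for all odd $q$, and also to (a) for $q=3$ alone.
In Section~\ref{sec:torsion}, we prove Theorem~\ref{thm:degree} and read off Theorem~\ref{thm:main}.
The same argument shows that degree three plays no special role.

\begin{corollary}\label{cor:single}
    Let $M$ be an $n$-dimensional small cover, and fix $q$ with $2\le q<n$.
    \begin{enumerate}
        \item If $q$ is odd, then $H^q(M;\Z)$ is torsion-free if and only if $M$ is a pullback from the simplex.
        \item If $q$ is even, then $H^q(M;\Z)$ is torsion-free if and only if $M$ is a pullback from the linear model.
    \end{enumerate}
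\end{corollary}

It is noted in~\cite{CJY} that Theorem~\ref{thm:main} also holds over shellable spheres.
Section~\ref{sec:shellable} extends our proof to that setting.

Several ingredients are borrowed.
The filtration in Section~\ref{sec:pre} is that of~\cite[Section~3]{DJ}, where its cells are shown to be mod~$2$ cycles; our proof of (a)$\Rightarrow$(b) is an integral version of that argument in a single degree.
The orientability criterion is due to Nakayama and Nishimura~\cite{NN}.
The comparison of $\lambda$ at the two ends of an edge comes from the proof of~\cite[Theorem~3.3]{CJY}, where it is carried out in the cohomology ring; see also~\cite{Joswig} for transporting colors along edges.
The universal coefficient count for \eqref{m6} and \eqref{m7} is the one in~\cite[Section~4]{CJY}.
All of these steps are proved below.

\section{Preliminaries}\label{sec:pre}

\subsection{Facial submanifolds}
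Let $F$ be a face of $P$; we allow $F=P$.
Say that a facet $F_i$ \emph{cuts} $F$ if it meets $F$ without containing it.
The facets of $F$ are the intersections $F\cap F_i$ with $F_i$ cutting $F$, and $M_F$ is the small cover over $F$ with labels $\lambda(F_i)\in\Z_2^n/G_F$.
In particular, $M_F$ is a closed connected manifold of the same dimension as $F$.

\begin{lemma}[\cite{NN}]\label{lem:NN}
    The manifold $M_F$ is orientable if and only if some linear map $\varepsilon\colon\Z_2^n\to\Z_2$ vanishes on $G_F$ and satisfies $\varepsilon(\lambda(F_i))=1$ for every $F_i$ cutting $F$.
\end{lemma}

\begin{proof}
    The manifold $M_F$ consists of copies of $F$ indexed by $g\in\Z_2^n/G_F$, and the copies $g$ and $g+\lambda(F_i)$ are glued by the identity along $F\cap F_i$.
    Once $F$ is oriented, an orientation of $M_F$ is therefore a choice of signs $(-1)^{\varepsilon(g)}$ with $\varepsilon(g+\lambda(F_i))=\varepsilon(g)+1$ for every $F_i$ cutting $F$.
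    We may normalize $\varepsilon(0)=0$, and then $\varepsilon$ is linear, since these $\lambda(F_i)$ span $\Z_2^n/G_F$.
\end{proof}

\subsection{The filtration by height}
Let $R$ be $\Z$ or $\Z_2$.
Recall that every manifold is $\Z_2$-orientable.

\begin{lemma}\label{lem:filtration}
    There are closed subsets $\emptyset=X_0\subset X_1\subset\cdots\subset X_s=M$ and facial submanifolds $N_j\subset X_j$, of dimension $d_j$, with the following properties.
    \begin{enumerate}
        \item[(i)] $H^q(X_j,X_{j-1};R)=0$ for $q\ne d_j$.
        \item[(ii)] If $N_j$ is $R$-orientable, then the composite
        \[
            H^{d_j}(X_j,X_{j-1};R)\longrightarrow H^{d_j}(X_j;R)\longrightarrow H^{d_j}(N_j;R)\cong R
        \]
        is an isomorphism.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Choose a linear height function that separates the vertices of $P$, and list them as $v_1,\dots,v_s$ from lowest to highest.
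    Let $P_j$ be the union of the faces whose vertices all lie among $v_1,\dots,v_j$.
    As $P$ is simple, the edges descending from $v_j$ span a face $E_j$.
    Put $X_j=\pi^{-1}(P_j)$ and $N_j=M_{E_j}$.

    The faces with highest vertex $v_j$ are exactly the faces of $E_j$ containing $v_j$.
    Hence $E_j\subset P_j$, and $P_j\setminus P_{j-1}$ is obtained from $E_j$ by deleting the facets of $E_j$ that miss $v_j$.
    In affine coordinates along the edges at $v_j$, this set has the form
    \[
        \{y\in\R_{\ge0}^{d_j}\mid \ell_k(y)<1\text{ for all }k\}
    \]
    for finitely many linear forms $\ell_k$.
    The labels of the facets of $E_j$ at $v_j$ are a basis of $\Z_2^n/G_{E_j}$, so the $2^{d_j}$ copies of this set in $M$ fit together like its images under the coordinate reflections.
    Their union is an open $d_j$-ball, by radial rescaling.

    Thus $X_j\setminus X_{j-1}=N_j\setminus X_{j-1}$ is an open $d_j$-ball.
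    All these spaces are subcomplexes of the cell structure given by the copies of the faces of $P$, so $X_j/X_{j-1}\cong S^{d_j}$, which gives (i).
    The composite in (ii) is induced by the map $N_j\to S^{d_j}$ that collapses the complement of the ball, and this map has degree $\pm1$.
\end{proof}

The following well-known fact is a first consequence.

\begin{lemma}\label{lem:onto}
    For every face $F$, the restriction $H^*(M;\Z_2)\to H^*(M_F;\Z_2)$ is surjective.
\end{lemma}

\begin{proof}
    By Lemma~\ref{lem:filtration}, each map $H^*(X_j,X_{j-1};\Z_2)\to H^*(X_j;\Z_2)$ is injective.
    By exactness, each map $H^*(X_j;\Z_2)\to H^*(X_{j-1};\Z_2)$ is surjective.
    Now take for the height a small perturbation of a linear function whose minimum set on $P$ is $F$.
    The vertices of $F$ then come first, so $M_F$ is one of the $X_j$.
\end{proof}

\section{Orientability in odd dimensions}\label{sec:orient}

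\begin{proposition}\label{prop:orient}
    For a small cover $M$, the following conditions are equivalent.
    \begin{enumerate}
        \item\label{o1} $M$ is a pullback from the simplex;
        \item\label{o2} every odd-dimensional facial submanifold is orientable; and
        \item\label{o3} every $3$-dimensional facial submanifold is orientable.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Assume \eqref{eq:pullback}, and let $F$ be a face of odd dimension $q$.
    The facets containing $F$ use $n-q$ of the labels $e_0,\dots,e_n$, and the facets cutting $F$ have their labels among the other $q+1$.
    Define $\varepsilon$ to be $0$ on the former labels and $1$ on the latter.
    The only linear relation among the labels is $e_0+\cdots+e_n=0$, and $q+1$ is even, so $\varepsilon$ extends to a linear map.
    By Lemma~\ref{lem:NN}, $M_F$ is orientable.
    This proves \eqref{o1}$\Rightarrow$\eqref{o2}, and \eqref{o2}$\Rightarrow$\eqref{o3} is trivial.

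    Assume \eqref{o3}.
    For a vertex $v$, let $B_v$ consist of the $n$ labels at $v$ and their sum.
    It suffices to show that $B_v=B_w$ whenever $v$ and $w$ are joined by an edge.
    Indeed, the graph of $P$ is connected and every facet has a vertex, so then $\im\lambda\subseteq B_v$, which is \eqref{eq:pullback}.

    Number the facets so that $v=F_1\cap\cdots\cap F_n$ and $w=F_1\cap\cdots\cap F_{n-1}\cap F_{n+1}$, and put $e_i=\lambda(F_i)$ for $1\le i\le n$.
    Since the labels at $w$ are a basis,
    \[
        \lambda(F_{n+1})=a_1e_1+\cdots+a_{n-1}e_{n-1}+e_n
    \]
    for some $a_i\in\Z_2$.
    For $I\subseteq\{1,\dots,n-1\}$, the facets $F_k$ with $k<n$ and $k\notin I$ intersect in a face $F$ of dimension $|I|+1$.
    This face is cut by $F_n$, by $F_{n+1}$, and by the $F_i$ with $i\in I$.
    If $M_F$ is orientable, applying the map $\varepsilon$ of Lemma~\ref{lem:NN} to the last display gives
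    \begin{equation}\label{eq:edge}
        \sum_{i\in I}a_i=0.
    \end{equation}
    By \eqref{o3}, this holds whenever $|I|=2$, so all the $a_i$ are equal.
    (For $n\le2$ they are equal trivially.)
    Hence $\lambda(F_{n+1})$ is $e_n$ or $e_0$, and in both cases $B_w=\{e_0,\dots,e_n\}=B_v$.
\end{proof}

\section{Torsion and the first Steenrod square}\label{sec:torsion}

Recall that $\Sq^1=\rho\circ\beta$, where $\beta$ and $\rho$ are the maps in the exact Bockstein sequence
\[
    H^{q-1}(X;\Z_2)\xrightarrow{\ \beta\ }H^q(X;\Z)\xrightarrow{\ 2\ }H^q(X;\Z)\xrightarrow{\ \rho\ }H^q(X;\Z_2).
\]

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
    Assume (a), and let $x\in H^q(M;\Z)$ be nonzero.
    Take the least $j$ for which $x|_{X_j}\ne0$.
    Then $x|_{X_j}$ is the image of a nonzero class in $H^q(X_j,X_{j-1};\Z)$.
    By Lemma~\ref{lem:filtration}(i) we have $d_j=q$, so $N_j$ is orientable.
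    By Lemma~\ref{lem:filtration}(ii), $x$ restricts to a nonzero element of $H^q(N_j;\Z)\cong\Z$.
    Thus $x$ has infinite order, which proves (b).

    The implication (b)$\Rightarrow$(c) is trivial, and (c) forces $\beta=0$, which gives (d).

    Assume (d), and let $F$ be a $q$-dimensional face.
    By Lemma~\ref{lem:onto} and naturality, $\Sq^1$ is zero on $H^{q-1}(M_F;\Z_2)$.
    If $M_F$ were nonorientable, then $H^q(M_F;\Z)\cong\Z_2$.
    In the Bockstein sequence of $M_F$, the map $\beta$ would then be onto this group and $\rho$ would be injective on it, so that $\Sq^1\ne0$.
    This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Proposition~\ref{prop:orient}, condition \eqref{m1} is equivalent to (a) for all odd $q$, and also to (a) for $q=3$.
    By Theorem~\ref{thm:degree}, the former is equivalent to each of \eqref{m2} and \eqref{m4}, and the latter to each of \eqref{m3} and \eqref{m5}.

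    Let $\mu^q$ be the dimension over $\Z_2$ of $\{x\in H^q(M;\Z)\mid 2x=0\}$.
    The universal coefficient theorem gives $b^q_{\Z_2}=b^q+\mu^q+\mu^{q+1}$, so the $k$th equation in \eqref{m6} says that $\mu^{2k+1}=\mu^{2k-1}$.
    Moreover $\mu^1=0$, since first integral cohomology is always torsion-free.
    Hence \eqref{m6} is condition (c) for all odd $q$, and \eqref{m7} is condition (c) for $q=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
    Suppose that $H^q(M;\Z)$ is torsion-free.
    By Theorem~\ref{thm:degree}, equation \eqref{eq:edge} holds at every edge for all $I$ with $|I|=q-1$.
    Since $1\le q-1\le n-2$, we may compare two such sets that differ by exchanging any two given indices.
    So all the $a_i$ are equal, and $M$ is a pullback from the simplex as before.
    If $q$ is even, then $|I|$ is odd and all the $a_i$ vanish.
    The set of labels at a vertex is then the same for all vertices, so $\im\lambda$ is a basis.

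    For odd $q$, the converse is part of Theorem~\ref{thm:main}.
    If $\im\lambda$ is a basis, then every $M_F$ is orientable: in Lemma~\ref{lem:NN}, let $\varepsilon$ be $1$ exactly on the basis vectors outside $G_F$.
    So $H^*(M;\Z)$ is torsion-free by Theorem~\ref{thm:degree}.
\end{proof}

\begin{remark}
    For $q=2$, equation \eqref{eq:edge} reads $a_i=0$, and the restriction $q<n$ is not needed.
    This recovers the result of~\cite{CCP} quoted in the introduction.
\end{remark}

\begin{example}
    For larger $q$, the restriction $q<n$ cannot be dropped.
    When $n\ge4$, the small cover $M=\RP^3\times(S^1)^{n-3}$ is orientable, so $H^n(M;\Z)\cong\Z$.
    However, it has the nonorientable facial submanifold $\RP^2\times S^1$, so it is not a pullback from the simplex.
\end{example}

\section{Shellable spheres}\label{sec:shellable}

Let $K$ be a shellable simplicial $(n-1)$-sphere on $\{1,\dots,m\}$.
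Let $\lambda\colon\Z_2^m\to\Z_2^n$ be a linear map that sends the coordinate vectors indexed by each facet of $K$ to a basis.
For $x\in[-1,1]^m$, put $\sigma(x)=\{i\mid |x_i|<1\}$.
The \emph{real toric space} of $(K,\lambda)$ is
\[
    M=\R\cZ_K/\ker\lambda,\qquad \R\cZ_K=\{x\in[-1,1]^m\mid\sigma(x)\in K\},
\]
where $\Z_2^m$ acts by changing signs.

\begin{proposition}
    Theorems~\ref{thm:main} and~\ref{thm:degree} and Corollary~\ref{cor:single} hold for this space $M$.
\end{proposition}

\begin{proof}
    A shelling of $K$ induces a shelling of each link, and a shellable complex in which every codimension-one face lies in exactly two facets is a PL sphere~\cite{DK}.
    Hence $P=\R\cZ_K\cap[0,1]^m$ is a ball with connected graph, whose faces are the balls $P\cap\{x_i=0\text{ for }i\in\tau\}$ with $\tau\in K$.
    The space $M$ is glued from copies of $P$ as in the introduction, and the facial submanifold $M_\tau$ belonging to $\tau$ is a real toric space over the link of $\tau$.
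    Convexity was used only in Lemmas~\ref{lem:filtration} and~\ref{lem:onto}, so it suffices to reprove these.

    For Lemma~\ref{lem:filtration}, we use the handle decomposition of~\cite[Section~2]{CC}.
    Let $\sigma_1,\dots,\sigma_s$ be a shelling, and let $K_j$ be the subcomplex generated by its first $j$ facets.
    Write $\sigma_j=r_j\sqcup\tau_j$, where $r_j$ is the smallest face of $\sigma_j$ not in $K_{j-1}$.
    Let $X_j$ be the image in $M$ of $\{x\mid\sigma(x)\in K_j\}$, and put $N_j=M_{\tau_j}$, so that $d_j=|r_j|$.
    Since $\ker\lambda$ acts simply transitively on the signs of the coordinates outside $\sigma_j$, we have
    \[
        X_j\setminus X_{j-1}\cong(-1,1)^{r_j}\times[-1,1]^{\tau_j}.
    \]
    In the induced shelling of the link of $\tau_j$, the facet $r_j$ is attached along its whole boundary.
    This creates a top-dimensional cycle, which in a sphere can happen only at the last step.
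    So no facet after $\sigma_j$ contains $\tau_j$, and therefore $N_j\subset X_j$.
    Now $N_j\setminus X_{j-1}$ is the core $(-1,1)^{r_j}\times\{0\}$ of the displayed handle.
    Thus the restriction
    \[
        H^*(X_j,X_{j-1};R)\longrightarrow H^*(N_j,N_j\cap X_{j-1};R)
    \]
    is an isomorphism, and (i) and (ii) follow as before.

    For Lemma~\ref{lem:onto}, run the proof of (a)$\Rightarrow$(b) on $M_\tau$ with coefficients in $\Z_2$.
    It shows that a nonzero class in $H^q(M_\tau;\Z_2)$ is nonzero on some $q$-dimensional facial submanifold.
    Dually, $H_*(M_\tau;\Z_2)$ is spanned by the classes $[M_{\tau\cup\nu}]$ with $\nu$ in the link of $\tau$.
    As $M_{\tau\cup\nu}$ is the transverse intersection of $M_\tau$ and $M_\nu$, its Poincar\'e dual in $M_\tau$ is the restriction of the Poincar\'e dual of $M_\nu$ in $M$.
    Hence $H^*(M;\Z_2)\to H^*(M_\tau;\Z_2)$ is surjective.
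\end{proof}

\end{document}
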